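# A short proof that strongly presentable foliations are presentable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extending a theorem of D. Marín and J.-F. Mattei, L. Teyssier proved that a germ of plane foliation is incompressible, and has a completely connected transversal, if no saddle-node of its reduction has its strong separatrix in the exceptional divisor. We give a proof that needs no assembly of adapted neighbourhoods. A cancellation argument in an amalgamated product contracts loops inside the leaves of a fixed large neighbourhood, and the maximum principle brings the contraction back into the small one. It follows that the leaves are incompressible in every small round ball, once suitable separatrices are removed.

## 1. Introduction

Near a singular point of a reduced holomorphic function $f$ of two variables, the regular level curves are the fibres of Milnor's fibration [Mi]. Their fundamental groups therefore inject into that of the complement of $\{f=0\}$. One may ask the same of the leaves of a foliation with no first integral.

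Throughout, $\mathcal F$ is a germ of singular holomorphic foliation at $0\in\mathbb C^2$, and $B$ is a small open ball centred at $0$. The Milnor tubes of a curve $S=\{f=0\}$ are the sets $T_\eta=B\cap\{|f|<\eta\}$.

**Definition.** The germ $\mathcal F$ is **incompressible** if there are a finite union $S$ of separatrices, a Milnor tube $T_{\eta_0}$ and a neighbourhood $U\subset T_{\eta_0}$ of $0$ such that:

1. $\pi_1(U\setminus S)\to\pi_1(T_{\eta_0}\setminus S)$ is an isomorphism;
2. $T_\eta\subset U$ for all small $\eta$;
3. $\pi_1(L)\to\pi_1(U\setminus S)$ is injective for every leaf $L$ of $\mathcal F|_{U\setminus S}$.

**Theorem (Marín–Mattei [MM1, MM3]).** *A germ whose reduction has no saddle-node and no non-linearizable irrational saddle is incompressible.*

To define their monodromy invariant [MM2], Marín and Mattei also need charts on the leaf space of the universal cover of $U\setminus S$. The following curves provide them.

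**Definition 1.1.** Let $(U,S)$ be as above. A **completely connected transversal** is a smooth complex curve $C\subset U\setminus S$ such that:

1. $C$ is transverse to $\mathcal F$;
2. $C$ meets every leaf of $\mathcal F|_{U\setminus S}$;
3. if a path $\alpha$ in $C$ and a path $\beta$ in a leaf $L$ are homotopic in $U\setminus S$, then both are loops, null-homotopic in $C$ and in $L$ respectively.

Condition 3 is the 1-connectedness of [MM1], written out for a transverse curve. "Curve" means a locally closed submanifold with finitely many components. This is the sense in which the transversal of [T, §7], made of discs and sectors, is a curve.

### 1.1. Statement of the main results

**Definition 1.2** ([T]). The germ $\mathcal F$ is **presentable** if it is incompressible and has a completely connected transversal. It is **strongly presentable** if no saddle-node of its minimal reduction has its strong separatrix in the exceptional divisor. Reduced germs are strongly presentable.

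We reprove the three theorems of [T]. The main one is Theorem C, which contains Theorem A.

**Theorem A.** *Saddle-nodes and quasi-resonant saddles are incompressible.*

**Theorem B.** *Some non-dicritical germs are not incompressible.*

**Theorem C.** *Every strongly presentable germ is presentable.*

The proof also gives the following statement, which we have not seen in the literature.

**Theorem D.** *Let $\mathcal F$ be strongly presentable and let $S$ be as in §2.3. For every small enough ball $B$ and every continuous plurisubharmonic function $\rho$ on $B$, the fundamental group of each leaf of $\{\rho<0\}\setminus S$ injects into $\pi_1(B\setminus S)$. This applies in particular to $B$ itself and to its Milnor tubes.*

### 1.2. Structure of the article and sketch of the proofs

The proofs in [MM1, MM3, T], surveyed in [MMS], build $U$ from blocks whose boundaries must match exactly. This requires controlling the rugosity of the boundaries, trimming them, estimating Dulac maps, and analysing the dead branches and initial components of the divisor. Two observations make all of this unnecessary.

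*The homotopies need not be controlled.* By the maximum principle, a loop in a small ball that contracts in a leaf of a large ball already contracts in a leaf of the small one. So we may work in one fixed neighbourhood of the divisor, considering only paths very close to the divisor.

*Cutting along transverse discs prevents errors from accumulating.* We split fundamental groups over the meridian of a component of the divisor. That meridian always has infinite order, so dead branches need no separate analysis. Reducing a word in this splitting amounts to deleting closed subloops from a path, which cannot move the path away from the divisor.

Sections 3 and 4 treat single singularities. Section 5 contains the cancellation argument, and Section 6 proves Theorems A, C and D. Section 7 proves Theorem B.

The decomposition into blocks, foliated 1-connectedness and the passage through a saddle by a real flow come from [MM1], where amalgams over boundary tori also appear. The monotonicity of $|y|$ along a cone of directions is the idea behind the stability beams of [T], and the loops of Section 7 are taken from [T]. Lemma 6.3 is a classical use of the maximum principle. No result of [MM1, MM2, MM3, T] is assumed.

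## 2. Notation and background

### 2.1. Non-degenerate reduced singularities

In suitable coordinates such a singularity is defined by
$$X=\lambda x\,\partial_x+y(1+R)\,\partial_y,\qquad R(0,0)=0,\quad\lambda\notin\mathbb Q_{\ge0}.$$
If $\lambda>0$ it is a **node**, and we take $R=0$ by Poincaré's linearization theorem [IY]. Otherwise we fix $\theta\in\mathbb C$ with $\operatorname{Re}\theta<0<\operatorname{Re}(\theta\lambda)$, and rescale the coordinates so that $\operatorname{Re}(\theta(1+R))<0$ on the closed unit bidisc. In both cases the **block** of the singularity is $P=K\times\overline{\mathbb D}$, with $K=\overline{\mathbb D}$.

### 2.2. Saddle-nodes

A saddle-node can be put in Dulac's form [Du]
$$X=x^{k+1}\partial_x+(y+xR)\,\partial_y,\qquad k\ge1,$$
with $R$ holomorphic near the closed unit bidisc. The strong separatrix is $\{x=0\}$. If the weak separatrix converges, we take it to be $\{y=0\}$, so that $y$ divides $R$. In the variable $t=-1/(kx^k)$ the leaves satisfy
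$$dy/dt=y+xR.$$
Let $Q_A$ be the rhombus $\{|\operatorname{Re}t|+2|\operatorname{Im}t|<A\}$, and put $K_A=\{0\}\cup\{x:t\notin Q_A\}$. This closed topological disc shrinks to $0$ as $A\to\infty$.

The **block** is $P=K\times\overline{\mathbb D}$, where $K=K_A$ and $A$ is so large that $|xR|\le1/100$ on $P$. In the convergent case, Schwarz's lemma gives $|xR|\le|y|/100$.

### 2.3. Reduction and blocks

Until Section 7, $\mathcal F$ is strongly presentable. Let $E$ be its reduction [Se]. As usual, the dicritical components carry no singularity and are everywhere transverse to the foliation. We make them pairwise disjoint by blowing up their intersection points, which creates no saddle-node. The hypothesis says that saddle-nodes do not lie at corners, and that the divisor is their weak separatrix.

Let $S=\{f=0\}$ consist of:

- the separatrix transverse to the divisor at each singular point that is not a corner;
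- enough leaves through dicritical components for each such component to meet the rest of $\mathcal D:=E^{-1}(S)$ in at least two points, called its **special points**.

If $\mathcal F$ is already reduced, we take $E=\mathrm{id}$, with $S=\{xy=0\}$ in the non-degenerate case and $S=\{x=0\}$ for a saddle-node. We write $f$ for $f\circ E$, and $Z^*=Z\setminus\mathcal D$ for any set $Z$.

We fix the usual plumbing neighbourhood $W$ of the divisor. It is a union of three kinds of blocks.

- Each singular point has its block $P$, with the divisor equal to $\{y=0\}$, or to $\{xy=0\}$ at a corner.
- Each dicritical component $D$ has a block $P$, which is a closed disc bundle over $D$ whose fibres lie in leaves. Near a special point, $P=\{|x|\le1\}$ in coordinates where $D=\{x=0\}$ and the fibres are the sets $\{y=\text{const}\}$. Here we also put $K=\overline{\mathbb D}$.
- Each invariant component $D$ of the divisor has a **regular block** $N_D$. This is a thin closed disc bundle, with fibres transverse to the leaves, over the sphere with holes $D^\circ$ obtained by removing the preceding blocks from $D$.

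A regular block is glued to each neighbour along a **wall** $\Theta=\partial K\times\{|y|\le\varepsilon\}$, on which its projection is $x$. At a corner there is a second wall, with $x$ and $y$ exchanged. Blocks meet only along walls, and their incidence graph is a tree. If $\mathcal F$ is reduced, $W$ is a single block with no wall.

An **exit** is a block that is neither regular nor a non-nodal corner. By the Camacho–Sad theorem [CS], $\mathcal F$ has a separatrix, so there is at least one exit.

### 2.4. Small paths

Homotopies of paths fix the endpoints. A **leaf path** is a path in a leaf, and a **leafwise** homotopy is a homotopy in a leaf. A leaf loop is **trivial** if it is leafwise null-homotopic. Paths are put in general position, so that the walls and discs along which we cut divide them into finitely many pieces.

The **size** of a path in $W^*$ is the maximum of $|f|$ on it. A statement of the form "a small path yields a small path" means:

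> for every $\epsilon>0$ there is $\delta>0$ such that every such path of size $<\delta$, *whatever its length*, yields a path of size $<\epsilon$.

Nothing is required of the size of homotopies. In a singular block with a wall, being small means that $|xy|$ is small.

We use two elementary facts. By compactness, a fixed path or homotopy in $D^\circ$ lifts to the nearby leaves, and moves small points along small tracks. And over a graph, the backtracks in the projection of a leaf path can be cancelled by a leafwise homotopy within the image of the path.

### 2.5. Two classical theorems

**Normal forms** [Sr, I.1.2]. Let $G$ be the amalgam of groups $G_i$ over a common subgroup $G_0$. The $G_i$ embed in $G$ and meet pairwise in $G_0$. A word $u_1\cdots u_r$ is *reduced* if $u_j\in G_{i_j}\setminus G_0$ and $i_j\ne i_{j+1}$. The product of a non-empty reduced word is not in $G_0$. Two reduced words with the same product have the same sequence of indices, and corresponding letters lie in the same double coset of $G_0$.

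**Hardt triviality** [vdD, Ch. 9]. A continuous function $\sigma$ with bounded subanalytic graph is a trivial fibration over $(0,\eta_1)$ for $\eta_1$ small. In particular, the inclusions among the sets $\{0<\sigma<\eta\}$, $\eta\le\eta_1$, are homotopy equivalences.

## 3. Non-degenerate singularities and dicritical components

In this section and the next we prove two properties.

**(P1)** *In a singular block $P$, a leaf path of $P^*$ whose $x$-projection is a null-homotopic loop of $K\setminus\{0\}$ is a trivial loop.*

**(P2)** *In an exit $P$, a small leaf path of $P^*$ with ends on walls has both ends on the same wall. It is leafwise homotopic in $P^*$ to a small path in that wall.*

**Lemma 3.1.** *Let $P$ be a non-degenerate, non-nodal block. The real flow of $\theta X$ retracts $P^*$ leafwise onto $\{|x|=1\}^*$ in forward time, and onto $\{|y|=1\}^*$ in backward time. Small points have small tracks. Property (P1) holds, and so does (P2) if $P$ is an exit.*

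*Proof.* Along the flow, $\log|x|$ increases and $\log|y|$ decreases, at rates lying between two positive constants. This gives the retractions. For some $\kappa\in(0,1]$, the function $|x|^\kappa|y|$ decreases in forward time and $|x||y|^\kappa$ decreases in backward time. Hence $|xy|\le|x_0y_0|^\kappa$ on both tracks of $(x_0,y_0)$. This gives the smallness of tracks, and (P2).

The forward retraction covers a retraction of $K\setminus\{0\}$ onto $\partial K$. A path $\beta$ as in (P1) is thus moved to a leaf path over a null-homotopic loop of $\partial K$. Cancelling backtracks shows that the new path is a trivial loop. The two ends of $\beta$ were moved to the same point by lifts of the same path, so they coincide. Therefore $\beta$ is a trivial loop. ∎

**Lemma 3.2.** *Let $P$ be a node or a dicritical block. Then (P2) holds, and $\pi_1(\Theta^*)$ injects into $\pi_1(P^*)$ for every wall $\Theta$ of $P$. A leaf loop of $P^*$ on which $f$ has winding number zero is trivial. A node satisfies (P1), for $y$ as well as for $x$.*

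*Proof.* For a node, use the coordinates $(\log x,\log y)$. The lifted leaves are half-planes in the lines $\log x-\lambda\log y=\text{const}$, which gives (P1). Since $\lambda$ is irrational, every leaf loop lifts to a loop and is trivial.

The function $|y|^\lambda/|x|$ is constant on leaves. It is $<1$ on the wall in $\{|x|=1\}$ and $>1$ on the other wall, if there is one. A leaf path with ends on walls therefore has both on the same wall. It is homotopic to a segment in that wall, along which $|x|$ and $|y|$ are constant. Finally, $\Theta^*\subset P^*$ is a homotopy equivalence.

In a dicritical block the leaves of $P^*$ are punctured discs. Each meets at most one wall, along its boundary circle, and retracts onto that circle. The function $f$ winds around the puncture. Moreover $P^*$ is homotopy equivalent to the product of a circle with a sphere having at least two punctures, so the wall groups inject. ∎

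## 4. The saddle-node

Call a direction in the $t$-plane **admissible** if it makes an angle of at most $\pi/4$ with $-1$. Along the lift of an admissible path, parametrized by arc length $\tau$,
$$\frac{d|y|}{d\tau}\le-\frac{|y|}{\sqrt2}+|xR|.\tag{4.1}$$
The right-hand side is negative when $|y|=1$. So admissible paths outside $Q_A$ lift entirely inside $P$, whether or not the weak separatrix converges.

### 4.1. Retraction onto a graph

**Lemma 4.1.** *A saddle-node block satisfies (P1) and (P2). If it has a wall, every small point with $t$ real and positive is joined, in its leaf of $P^*$, to a small point of the wall.*

*Proof.* We retract $\mathbb C\setminus Q_A$ onto $\partial Q_A\cup(-\infty,-A]$ in two steps. First move the points of the upper half-plane in the direction $-1-i$, and those of the lower half-plane in the direction $-1+i$, until they reach $\partial Q_A\cup\mathbb R$. This is continuous because the sides of $Q_A$ have slopes $\pm1/2$. Then slide $[A,\infty)$ leftwards onto $A$.

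All tracks are admissible. We obtain a leafwise retraction of $P^*$ onto its part over a graph, made of $\partial K$ and $k$ rays. Property (P1) follows exactly as in Lemma 3.1.

If $P$ has a wall, the weak separatrix converges, and (4.1) gives $d\log|y|/d\tau\le-1/2$. A point $(x,y)$ that is retracted onto $\partial K$ therefore lands with ordinate of modulus at most
$$|y|\,e^{-(|t|-A)/2}.$$
This is small when $|xy|$ is small, since then either $|y|$ is small or $|t|$ is large. The last assertion follows. For (P2), retract the path and cancel its excursions into the rays. ∎

### 4.2. Transversals

Let $0<r\le1/2$, and take $A'\ge A$ so large that $|xR|\le r/100$ on $K_{A'}\times\overline{\mathbb D}$. Put $P'=K_{A'}\times\{|y|\le r\}$ and $t_1=-A'-1$. The set $P'$ can be made an arbitrarily small neighbourhood of the singularity.

A **needle** is one of the $k$ discs that make up a set
$$\{y=r\omega,\ \operatorname{Re}t<t_1+\tfrac1{10},\ |\operatorname{Im}t|<\tfrac1{10}\},\qquad|\omega|=1.$$
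Over $K_{A'}$, and where $r/2\le|y|\le2r$, we have
$$\Big|\frac{d\log y}{dt}-1\Big|\le\frac1{50}.\tag{4.2}$$

**Lemma 4.2.**

1. *A leaf path of $P^*$ that is homotopic in $P^*$ to a path in a needle is a trivial loop.*
2. *Finitely many needles, together with the $k$ discs $\{t=t_1-1,\ |y|<r/2\}$, meet every leaf of $P'^*$.*

*Proof.* (1) Let the ends be $(t,r\omega)$ and $(t',r\omega)$, with $\operatorname{Re}t'\le\operatorname{Re}t$. Suppose $t\ne t'$, and lift the segment $[t,t']$ starting from the first end.

If the segment is admissible, the lift ends in $\{|y|<r\}$ by (4.1). If not, $|t-t'|<0.3$, and by (4.2) $\log y$ changes by a non-zero amount of modulus less than $0.31$. In both cases the lift exists in $P$ and does not end at $(t',r\omega)$. This contradicts (P1), applied to the reversed lift followed by the given path. So $t=t'$, and (P1) concludes.

(2) By (4.1), admissible paths lift inside $P'$. Apply the retraction of Lemma 4.1 to $P'$, then move leftwards along $\partial Q_{A'}$ and the negative axis. This shows that every leaf contains a point with $t\le t_1$ real. From there, move to the right until $t=t_1$ or $|y|=r$.

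If we reach $t=t_1$, one unit of leftward motion gives $|y|\le r/e+r/100<r/2$. If we reach $|y|=r$, move in the leaf by changing $\arg y$ by at most $1/20$. By (4.2), $t$ moves by less than $1/10$. So it suffices to let $\omega$ range over a finite $1/20$-dense subset of the circle. ∎

## 5. Assembling the blocks

A wall $\Theta$ divides $W$ into two unions of blocks. We call each of them a **branch** with wall $\Theta$.

**Definition 5.1.** A branch $Y$ with wall $\Theta$ is **tame** if the following holds. Whenever a small leaf path $\beta$ of $Y^*$ is homotopic in $Y^*$ to a path $\alpha$ of $\Theta^*$, it is leafwise homotopic in $Y^*$ to a small leaf path of $\Theta^*$ that is homotopic to $\alpha$ in $\Theta^*$.

**Proposition 5.2.** *Every branch is tame.*

**Lemma 5.3.** *Let $\Theta$ be a wall of a node or of a dicritical block, and let $Y$ be the branch on the other side of $\Theta$. If $Y$ is tame, $\pi_1(\Theta^*)$ injects into $\pi_1(Y^*)$.*

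*Proof.* Take a loop $\alpha$ in the kernel, based at a small point, and apply tameness with $\beta$ constant. Then $\alpha$ is homotopic in $\Theta^*$ to a leaf loop on which $f$ does not wind. By Lemma 3.2, this loop is null-homotopic in $\Theta^*$. ∎

We prove Proposition 5.2 by induction on the number of blocks. The branch $Y$ consists of a first block, which contains $\Theta$, and of tame branches $Y_1,\dots,Y_n$ attached along its other walls $\Theta_1,\dots,\Theta_n$. Possibly $n=0$.

### 5.1. The first block is an exit $P$

By (P2), $\beta$ reaches no other wall, and is leafwise homotopic to a small path $\beta'$ in $\Theta$. To see that $\beta'$ is homotopic to $\alpha$ in $\Theta^*$, it suffices that $\pi_1(\Theta^*)$ inject into $\pi_1(Y^*)$.

If $P$ is a singular block that is not a corner, then $Y=P$ and $\Theta^*\subset P^*$ is a homotopy equivalence. Otherwise, Lemmas 3.2 and 5.3 show that each $\pi_1(\Theta_i^*)$ injects on both sides. By van Kampen's theorem and §2.5, $\pi_1(P^*)$ injects into $\pi_1(Y^*)$. Lemma 3.2 then gives the claim.

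### 5.2. The first block is a non-nodal corner $P$

Here $n=1$. The inclusions of $\Theta^*$ and $\Theta_1^*$ in $P^*$, and of $Y_1^*$ in $Y^*$, are homotopy equivalences.

Use Lemma 3.1 to push the parts of $\beta$ lying in $P$, including its ends, onto $\Theta_1$. The result is a small leaf path of $Y_1^*$, homotopic there to a path of $\Theta_1^*$ which corresponds to $\alpha$. Apply the tameness of $Y_1$, and push the path obtained back onto $\Theta$ by the opposite flow.

### 5.3. The first block is a regular block $N_D$

**A reformulation.** Let $\gamma$ be the central circle of $\Theta$, and let $\Delta$ be the fibre over a point $b\in\gamma$. Then $\pi_1(\Theta^*)$ is free abelian on a generator $c$ of $\pi_1(\Delta^*)$ and an element $g$ lying over $\gamma$. Since $f$ winds along $c$, *the element $c$ has infinite order in $\pi_1(Y^*)$*.

A path with ends on $\Delta^*$ has a class in $\pi_1(Y^*)$, defined up to powers of $c$ on either side. For any branch, tameness is equivalent to:

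> $(*)$ A small leaf path of $Y^*$ with ends on $\Delta$ and class in $g^m\langle c\rangle$ is leafwise homotopic to a lift of $\gamma^m$, and this lift is small.

Tameness gives $(*)$ by cancelling backtracks. Conversely, given $\alpha$ and $\beta$, slide their ends to $\Delta$ along leaves of $\Theta$, by less than one turn. Let $m$ be the degree of $\alpha$ over $\gamma$. The lift given by $(*)$ differs from $\alpha$ in $\Theta^*$ by a power of $c$ that is trivial in $\pi_1(Y^*)$. That power is zero.

**The splitting.** Join $b$ to the other boundary circles of $D^\circ$ by arcs $a_1,\dots,a_n$, disjoint except at $b$. Let $\gamma_i$ be the loop that follows $a_i$, goes round the $i$-th circle and returns. With suitable numbering and orientations, $\gamma$ is homotopic to $\gamma_1\cdots\gamma_n$. The surface $D^\circ$ deformation retracts onto the union of $b$ and the $\gamma_i$.

Put $Z_i=Y_i\cup N_D|_{a_i}$ and $G_i=\pi_1(Z_i^*)$. The sets $Z_i$ meet along $\Delta$. Hence $\pi_1(Y^*)$ is the amalgam of the $G_i$ over $\langle c\rangle$, and is just $\langle c\rangle$ if $n=0$.

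Let $g_i\in G_i$ lie over $\gamma_i$. It commutes with $c$, and $g\in g_1\cdots g_n\langle c\rangle$. Transported along $a_i$, the induction hypothesis reads:

> $(*_i)$ A small leaf path of $Z_i^*$ with ends on $\Delta$ and class in $g_i^m\langle c\rangle$ is leafwise homotopic to a lift of $\gamma_i^m$, and this lift is small.

**Cancellation.** Let $\beta$ be as in $(*)$. Lifting the retraction of $D^\circ$, we may assume that $\beta=\beta_1\cdots\beta_r$, where each $\beta_j$ is a small leaf path in some $Z_{i_j}$ with ends on $\Delta$.

If two consecutive pieces lie in the same $Z_i$, merge them. If a piece has class in $\langle c\rangle$, it is a trivial loop by $(*_i)$ with $m=0$, and we delete it. *Neither operation increases the size.* After finitely many steps, the classes of the pieces form a reduced word, possibly empty.

Let $I=\{i:g_i\notin\langle c\rangle\}$, and let $w$ be the ordered product of the $\gamma_i$ for $i\in I$. The class of $\beta$ lies in $\big(\prod_{i\in I}g_i\big)^m\langle c\rangle$. We claim that $\beta$ is leafwise homotopic to a small lift of $w^m$.

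- If $m=0$ or $I=\emptyset$, the reduced word is empty and there is nothing to prove.
- If $I=\{i\}$, the class lies in $G_i$. So $\beta$ is constant or is a single piece in $Z_i$, and $(*_i)$ applies.
- If $m\neq0$ and $|I|\ge2$, the word $\big(\prod_{i\in I}g_i\big)^m$ is itself reduced. By §2.5, the pieces $\beta_j$ correspond one by one to its letters. The piece corresponding to $g_i^{\pm1}$ lies in $Z_i$ and has class in $\langle c\rangle g_i^{\pm1}\langle c\rangle=g_i^{\pm1}\langle c\rangle$. Apply $(*_i)$ once to each piece.

For $i\notin I$, apply $(*_i)$ to a constant path, with $m=\pm1$. It shows that the lift of $\gamma_i^{\pm1}$ at any small point is a small trivial loop. Inserting these loops, we obtain a small lift of $(\gamma_1\cdots\gamma_n)^m$.

Finally, lift the homotopy from $\gamma_1\cdots\gamma_n$ to $\gamma$, one turn at a time. This gives a small lift of $\gamma^m$. None of the bounds depends on $m$ or $r$, so $(*)$ holds. Proposition 5.2 is proved. ∎

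## 6. Strongly presentable foliations

### 6.1. Paths with ends in an exit

A **standard transversal** of an exit $P$ is a curve $\Sigma^*$, where $\Sigma\subset P$ is one of the following:

- a disc in a line $\{x=\text{const}\ne0\}$ of a singular block, or in a line $\{y=\text{const}\ne0\}$ of a node;
- a needle of a saddle-node;
- in the block of a dicritical component $D$, a holomorphic section avoiding $D$, over a disc that contains at most one special point.

It is a disc, or a disc punctured at a point of $\mathcal D$.

**Lemma 6.1.** *Let $\alpha$ be a path of $P^*$ that is constant or lies in a standard transversal. A leaf path $\beta$ of $P^*$ homotopic to $\alpha$ in $P^*$ is a trivial loop.*

*Proof.* For singular blocks this is (P1) or Lemma 4.2. In a dicritical block, $\beta$ stays in one fibre, so $\alpha$ and $\beta$ are loops. The projection of $\alpha$ is null-homotopic in $D$ minus its special points. There are at least two of these, so $\alpha$ is null-homotopic in the transversal. Thus $f$ does not wind along $\beta$, and Lemma 3.2 applies. ∎

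**Proposition 6.2.** *There is $\delta_0>0$ with the following property. Let $P$ be an exit and let $\alpha$ be as in Lemma 6.1. Every leaf path $\beta$ of size $<\delta_0$ that is homotopic to $\alpha$ in $W^*$ is a trivial loop of $W^*$.*

*Proof.* Write $W=P\cup Y_1\cup\dots\cup Y_n$, with walls $\Theta_i$. By Lemma 6.1, it suffices to deform $\beta$ leafwise into a path of $P^*$ that is homotopic to $\alpha$ in $P^*$.

*Suppose that $\beta$ meets a wall of $P$.* Cut it at the first and last such points, so that $\beta=\beta_-\beta_0\beta_+$ with $\beta_\pm$ in $P$. By (P2), the passages of $\beta_0$ through $P$ can be pushed onto a wall. We may thus assume that $\beta_0$ is a small path in a single $Y_i$.

In $W^*$, the path $\beta_0$ is homotopic to $\alpha_0=\beta_-^{-1}\alpha\beta_+^{-1}\subset P^*$. We claim that some path of $\Theta_i^*$ is homotopic both to $\alpha_0$ in $P^*$ and to $\beta_0$ in $Y_i^*$.

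- If $P$ is a singular block that is not a corner, this holds because $\Theta_i^*\subset P^*$ and $Y_i^*\subset W^*$ are homotopy equivalences.
- Otherwise all wall groups inject on both sides, by Lemmas 3.2 and 5.3. So $\pi_1(P^*)$ and $\pi_1(Y_i^*)$ embed in $\pi_1(W^*)$ and meet in $\pi_1(\Theta_i^*)$.

The tameness of $Y_i$ now gives the required deformation.

*Suppose that $\beta$ meets no wall.* There is nothing to do unless the loop $\beta\alpha^{-1}$ is essential in $P^*$. In that case $\pi_1(P^*)$ does not inject into $\pi_1(W^*)$. By Lemmas 3.2 and 5.3, $P$ is then a non-nodal singular block with one wall. Since the meridian $c$ of the wall has infinite order in $\pi_1(W^*)$, the loop has non-zero degree in $x$.

Some point of $\beta$ is joined in its leaf of $P^*$ to a small point of the wall. In the non-degenerate case this is Lemma 3.1. For a saddle-node, the loop must cross the half-line $t>0$. As $x\circ\alpha$ is constant or stays in $\{\operatorname{Re}t<0\}$, the path $\beta$ meets that half-line, and Lemma 4.1 applies. Insert a round trip to the wall, and argue as in the first case with $\beta_0$ constant. ∎

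### 6.2. The maximum principle: proof of Theorems A and D

**Lemma 6.3.** *Let $\Omega\subset\mathbb C^2$ be an open set on which $\mathcal F$ is regular, and let $\rho$ be continuous and plurisubharmonic on $\Omega$. A leaf loop of $\{\rho<0\}$ that is trivial in $\Omega$ is trivial in $\{\rho<0\}$.*

*Proof.* The leaf of $\Omega$ is not compact, so its universal cover is a topological plane, on which $\rho$ is subharmonic. The loop lifts to a loop in a component of $\{\rho<0\}$. Every Jordan curve in this component bounds a disc on which $\rho<0$. Hence the component is simply connected. ∎

Every small point is joined to an exit by a small leaf path. Indeed, follow the tree of blocks to the nearest exit, lifting paths in the regular blocks and crossing non-nodal corners by Lemma 3.1. Choose $B$ so small that $E^{-1}(\overline B)$ lies in the interior of $W$, that $|f|<\delta_0$ on $B$, and that these paths have size $<\delta_0$ when they start in $B^*$.

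Let $\beta$ be a leaf loop that is null-homotopic in $B^*$. Move its base point into an exit along such a path, and apply Proposition 6.2 with $\alpha$ constant. Then $\beta$ is trivial in $W^*$, hence in $B_0\setminus S$ for a ball $B_0\supset E(W)$. By Lemma 6.3 it is trivial in $B^*$. If it lies in $\{\rho<0\}$, a second application shows that it is trivial there.

This proves Theorem D. Taking $U=T_{\eta_0}$ shows that $\mathcal F$ is incompressible, which includes Theorem A. ∎

### 6.3. The neighbourhood $U$

A Milnor tube may have arbitrarily tiny leaves near $\partial B$, and finitely many curves need not meet them all. We remove this difficulty by changing $|f|$ by a bounded factor.

Let $u$ be a linear form whose kernel is tangent to no branch of $S$. Take $B$ small enough that, along the radii of the Puiseux parametrizations of $S\cap\overline B$, both $\|z\|$ and $|u|$ decrease towards $0$ with non-zero derivative. For small $a\ne0$, the function $|u-a|$ also decreases in this direction along $S\cap\partial B$. The line $\{u=a\}$ meets $S$ transversally at finitely many points of $B$, each interior to an exit.

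Around these points choose disjoint flow boxes, relatively compact in $B$ and in the interiors of the exits:
$$O_j=\{|u-a|<\delta,\ |H_j|<\delta'\},\qquad\delta<|a|.$$
Here $(u,H_j)$ are coordinates, and $H_j$ is a first integral vanishing on $S$. For $\delta$ and then $\eta_0$ small, the boxes cover $\overline{T_{\eta_0}}\cap\{|u-a|<\delta\}$.

Since $S$ is invariant, the leafwise derivative of $\log f$ is bounded near $S\cap\partial B$ and in the boxes. So for $N$ large and $\eta_0$ small, the function $\varphi=f\cdot(u-a)^N$ has two properties.

- **(a)** Near $\overline{T_{\eta_0}}\cap\partial B$ there is a real vector field tangent to the leaves along which $\|z\|$ and $\log|\varphi|$ decrease, at rates bounded away from zero.
- **(b)** In each plaque of $O_j$, $|\varphi|$ decreases as $u$ moves radially towards $a$.

Choose $\nu>0$ so small that $\nu|H_j|\le|\varphi|$ near $|u-a|=\delta$. On $\overline{T_{\eta_0}}$, define
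$$\sigma=\max(|\varphi|,\nu|H_j|)\ \text{ in }O_j,\qquad\sigma=|\varphi|\ \text{ elsewhere}.$$
This function is continuous, subanalytic and plurisubharmonic, and $\sigma/|f|$ lies between two positive constants. Put $U=T_{\eta_0}\cap\{\sigma<\eta\}$ with $\eta$ small, so that $|f|<\eta_0$ on $\overline U$.

The sublevel sets of $\sigma$ and of $|f|$ are interleaved. Hardt triviality, applied to both functions, therefore shows that $U^*\subset T_{\eta_0}^*$ is a homotopy equivalence. Also, $U$ contains all thin tubes. By Theorem D and Lemma 6.3, $\mathcal F$ is incompressible in $(U,S)$.

**Lemma 6.4.** *Every leaf $L$ of $U^*$ meets a box $O_j$ or satisfies $\inf_L\sigma=0$.*

*Proof.* Suppose that $L$ avoids the boxes and that $\mu=\inf_L\sigma>0$. Among the points of $\overline L$ where $\sigma=\mu$, choose one, $p$, of largest norm.

If $p\in\partial B$, flow points of $L$ close to $p$ for a fixed short time, using (a). This produces points of $L$ with $\sigma<\mu$, which is impossible. So $p\in U^*$, and a plaque through $p$ lies in $\overline L$.

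On this plaque $\sigma=|\varphi|$ has a non-zero minimum at $p$, so it is constant. Then $\|z\|$ has a local maximum on the plaque, which is impossible on a complex curve. ∎

### 6.4. The transversal: end of the proof of Theorem C

**Leaves that approach $\mathcal D$.** The **centre** of an exit is its singular point or its dicritical component. Near each centre, inside $U$ and away from the boxes, we choose finitely many standard transversals. They will have disjoint closures in $U^*$, and will meet all leaves of $U^*$ that pass close enough to the centre.

- At a non-degenerate, non-nodal point, take one punctured disc $\{x=x_0,\ 0<|y|<r\}$. Nearby points flow to $\{|x|=|x_0|\}$ with tiny ordinate, as in Lemma 3.1, and reach the disc in less than one turn.
- At a node, rescale the coordinates so that the closed unit bidisc is as small as required. Take $\{y=1,\ 0<|x|<1\}$ and $\{x=2^{-\lambda-1},\ 0<|y|<1/2\}$. They meet the leaves with $|y|^\lambda/|x|>1$ and $|y|^\lambda/|x|<2$ respectively.
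- At a saddle-node, use Lemma 4.2(2).
- At a dicritical component $D$, take sections over a finite cover of $D$ by small discs, at well-separated distances from $D$.

Let $C_0$ be the union of these transversals. Every point of $\mathcal D\cap E^{-1}(\overline B)$ has a neighbourhood whose points in $U^*$ lie on leaves meeting $C_0$. To see this, follow $\mathcal D$ to the centre of an exit: inwards along the branches of $S$, then through regular blocks, crossing non-nodal corners by Lemma 3.1. Sufficiently close leaves follow this route inside $U$.

By compactness, there is $\eta'>0$ such that $C_0$ meets every leaf of $U^*$ containing a point where $\sigma<\eta'$.

**The other leaves.** By Lemma 6.4, each remaining leaf meets a box $O_j$. Choose $\delta_1>0$ so that $\sigma=\nu|H_j|$ wherever $|u-a|<\delta_1$. By (b), the leaf contains a whole disc
$$\{|u-a|<\delta_1,\ H_j=h\},\qquad\eta'\le\nu|h|<\eta.$$

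Each point of the compact annulus $\{u=a,\ \eta'\le\nu|H_j|\le\eta\}$ lies on a standard transversal. It therefore has a small flow box in $B^*$ all of whose plaques meet that transversal. Sliding endpoints along the plaques shows that Proposition 6.2 also holds for paths $\alpha$ in any small disc $\{u=\text{const}\}$ of this flow box.

Cover the annulus $\{\eta'\le\nu|h|\le\eta\}$ by finitely many correspondingly small round discs $\Delta_l$. Choose distinct values $u_l$ close to $a$, and add to $C_0$ the curves
$$\{u=u_l,\ H_j\in\Delta_l,\ \nu|H_j|<\eta\}.$$
They lie in $U^*$, and they are discs because they are convex. Do this in every box, and call the resulting curve $C$. It is smooth, it is transverse to $\mathcal F$, and it meets every leaf of $U^*$.

**Connectedness.** Let a path $\alpha$ in $C$ be homotopic in $U^*$ to a leaf path $\beta$. By Proposition 6.2, $\beta$ is a trivial loop in $W^*$. By Lemma 6.3, applied successively to $B$, $T_{\eta_0}$ and $U$, it is trivial in its leaf of $U^*$.

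Hence $\alpha$ is a loop on which $f$ does not wind. Its component of $C$ is a disc, or a disc punctured at a zero of $f$. So $\alpha$ is null-homotopic in $C$. Theorem C is proved. ∎

## 7. An example of a compressible foliation

We prove Theorem B with the loops of [T, §8.3], which double paths suggested by E. Paul. An explicit equation replaces the synthesis theorem used there. Consider
$$2x^2y\,dy-(y^2-x^2+2xy^2)\,dx,$$
which has the first integral $H=(1-v^2)e^{1/x}$, where $v=y/x$. The lines $x=0$ and $y=\pm x$ are separatrices. On any other separatrix $H$ would be a non-zero constant, making $e^{1/x}$ meromorphic in a Puiseux parameter. So there is no other, and the germ is non-dicritical.

For $\epsilon>0$ and $\vartheta\in[-\pi,\pi]$, put
$$x=\epsilon e^{i\vartheta},\qquad w=-\frac{1+e^{-i\vartheta}}{\epsilon},\qquad v=\sqrt{1-e^{w}},$$
with the principal square root. We have $\operatorname{Re}v>0$, except at $\vartheta=\pm\pi$, where $v=0$. Run along this path, and return with $-v$ in place of $v$. This gives a loop $\gamma_\epsilon$ in the smooth curve $\{H=e^{-1/\epsilon}\}$.

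The form $dx/y$ is holomorphic on that curve, and
$$\int_{\gamma_\epsilon}\frac{dx}{y}=2i\int_{-\pi}^{\pi}\frac{d\vartheta}{v}\ne0,$$
because $\operatorname{Re}(1/v)>0$. So $\gamma_\epsilon$ is essential in its leaf.

Now replace $w$ by $sw$, and let $s$ decrease from $1$ to $0$. Throughout, $|x|=\epsilon$, $|v|\le\sqrt2$ and $v\ne\pm1$. At $s=0$ the loop is a path followed by its inverse. Thus $\gamma_\epsilon$ is null-homotopic in the ball of radius $2\epsilon$ minus the three lines. Every neighbourhood $U$ of $0$ contains such a ball, so no pair $(U,S)$ makes this germ incompressible. ∎
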